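# A short proof of the Ovsienko–Roger classification of deformations of Vect(S¹) in the Poisson algebra of Laurent symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ovsienko and Roger classified the polynomial deformations of the standard embedding of $\mathrm{Vect}(S^1)$ into the Poisson algebra of formal Laurent series on $\dot T^*S^1$. We give a short, self-contained proof that uses no cohomology and no obstruction theory. After the image of $d/dx$ is put in normal form, the classification follows from three coefficients of one polynomial identity. The proof also covers formal deformations and assumes no continuity. It restores a parameter, translation in the fibre, that the original statement omits.

## 1. Statement and previous work

Write the vector field $f\,d/dx$ as $f$. Thus $V=C^\infty(S^1,\mathbb C)$, with bracket $[f,g]=fg'-f'g$, is the complexification of $\mathrm{Vect}(S^1)$. Homomorphisms defined on real vector fields are extended by complex linearity. Put $e_n=e^{inx}$, so that
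$$[e_n,e_m]=i(m-n)e_{n+m}.$$

Let $\mathcal A$ be the algebra of formal series $\sum_{k\le N}F_k(x)\xi^k$ with $F_k\in C^\infty(S^1,\mathbb C)$. Its Poisson bracket is
$$\{F,G\}=F_\xi G_x-F_xG_\xi .$$
We write $O(\xi^k)$ for a series with no power of $\xi$ above the $k$-th. The *standard embedding* $V\to\mathcal A$ is $f\mapsto f\xi$.

Let $c=(c_1,\dots,c_d)$ be parameters. A *deformation* is a Lie algebra homomorphism $\pi:V\to\mathcal A[[c]]$ that is the standard embedding at $c=0$. The following two definitions are those of [1, §§2.3, 3.1].

- A deformation is *polynomial* if $\pi(f)=f\xi+\sum_{k\le N}\pi_k(c)(f)\,\xi^k$, where each linear map $\pi_k(c):V\to C^\infty(S^1,\mathbb C)$ is polynomial in $c$.
- Two deformations are *equivalent* if they differ by an inner automorphism $e^{\operatorname{ad}F}$, where $F\in\mathcal A[[c]]$ vanishes at $c=0$.

Inner automorphisms preserve products as well as brackets. They form a group by the Campbell–Hausdorff formula.

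For $\lambda,\mu,a\in\mathbb C[[c]]$ vanishing at $c=0$, define by Taylor expansion
$$\pi_{\lambda,\mu}(f)=f\Big(x+\frac{\lambda-\mu}{\xi}\Big)\xi+\mu f'\Big(x+\frac{\lambda-\mu}{\xi}\Big),\qquad (T_aH)(x,\xi)=H(x,\xi+a).$$
Each $T_a\pi_{\lambda,\mu}$ is a deformation. Indeed,
$$\{f\xi+\mu f',\,g\xi+\mu g'\}=[f,g]\xi+\mu[f,g]',$$
and the substitutions $x\mapsto x+(\lambda-\mu)/\xi$ and $\xi\mapsto\xi+a$ preserve the Poisson bracket.

**Theorem.**

1. *Every deformation $\pi$ is equivalent to $T_a\pi_{\lambda,\mu}$ for a unique triple $(\lambda,\mu,a)$.*
2. *If $\pi$ is polynomial, then $\lambda,\mu,a$ are polynomials in $c$, and $a$ is the mean of $\pi_0(c)(1)$ over $S^1$. The equivalence $e^{\operatorname{ad}F}$ can be chosen with $F=\sum_{k\le0}F_k\xi^k$ and each $F_k$ polynomial in $c$. In particular, it is defined at every numerical value of $c$.*

### Relation to the original statement

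The main theorem of Ovsienko and Roger [1, Theorem 1] says that every nontrivial polynomial deformation is equivalent to some $\pi_{\lambda,\mu}$. Read literally, this needs a small correction.

The deformation $f\mapsto f\cdot(\xi+c)$ sends $1$ to $\xi+c$. On the other hand, for $F=cH+\cdots$ we have
$$e^{\operatorname{ad}F}\pi_{\lambda,\mu}(1)=\xi-cH_x+\cdots,$$
and $H_x=-1$ has no periodic solution. The corresponding cocycle $f\mapsto f$ is missing from [1, §4.2]. The same authors include it in their sequel [2, §6.2].

The theorem above gives the original statement in both of its natural corrected forms:

- It holds verbatim exactly when $\pi_0(c)(1)$ has mean zero.
- It holds for all polynomial deformations if the translations $T_a=e^{-a\operatorname{ad}x}$ are admitted as equivalences.

### Previous proofs

To my knowledge, the only previous proof is that of [1]. It has four stages:

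1. Infinitesimal deformations are classified using Nijenhuis–Richardson theory and Fuks's computation [4] of the first cohomology of $\mathrm{Vect}(S^1)$ with coefficients in tensor densities.
2. A deformation is reduced to one given by homogeneous differential operators.
3. An infinite overdetermined recursion is carried to fifth order, which produces an obstruction of weight six.
4. The zero set of the obstruction is matched with the family $\pi_{\lambda,\mu}$, whose derivation is omitted.

The pseudodifferential analogue [2] and the super analogue [3] also use the cohomological method. The construction of the family by outer automorphisms, used above, is the classical limit of [2, §8.1].

### What is new

The new contribution is the proof in Section 2, which replaces all four stages and derives the formula for $\pi_{\lambda,\mu}$. Apart from calculus and the Campbell–Hausdorff formula, we use only unique factorization in polynomial and power series rings. Section 3 proves the polynomiality assertions. These include polynomiality of the equivalence, which is more than [1] asks.

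Three ingredients adapt familiar ideas. Step 1 is classical averaging. Step 2 is a Poisson analogue of the comparison of products of low Fourier modes for Witt modules with one-dimensional weight spaces; see [5] and [6, §2.4]. Step 4 is a variant of the commutator argument for the locality of cocycles, as in [7, Proposition 1.3]. No result from these papers is used.

## 2. The classification

Let $K=\mathbb C((\xi^{-1}))[[c]]$ be the ring of elements of $\mathcal A[[c]]$ that do not depend on $x$. It is a domain, and any element that is nonzero at $c=0$ is invertible. On $K$, a prime denotes $d/d\xi$. The kernel of this derivation is $\mathbb C[[c]]$.

### Step 1. Normalize the image of $d/dx$

We construct $F$, degree by degree in $c$, so that $e^{\operatorname{ad}F}\pi(1)$ does not depend on $x$. Adding to $F$ a term $H$ of degree $j$ in $c$ changes $e^{\operatorname{ad}F}\pi(1)$ by $\{H,\xi\}=-H_x$, modulo terms of degree greater than $j$. Every smooth periodic function is a constant plus the derivative of a periodic function. Hence a suitable $H$ removes the dependence on $x$ in degree $j$.

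We may therefore assume that $\pi(1)=h\in K$. The relation $[1,e_n]=ine_n$ becomes
$$h'\,\partial_x\pi(e_n)=in\,\pi(e_n). \tag{1}$$
Let $b\in K$ be the Fourier coefficient of $e^{ix}$ in $\pi(e_1)$. It equals $\xi$ at $c=0$, and (1) gives $(h'-1)b=0$. Thus $h=\xi+a$, where $a\in\mathbb C[[c]]$ vanishes at $0$.

Replace $\pi$ by $T_{-a}\pi$. Since $T_ae^{\operatorname{ad}G}T_{-a}=e^{\operatorname{ad}T_aG}$, it suffices to show that this new $\pi$ is equivalent to some $\pi_{\lambda,\mu}$. By (1),
$$\pi(e_n)=e^{inx}g_n,\qquad g_n\in K,\qquad g_0=\xi .$$
The commutation relations now read
$$m\,g_n'g_m-n\,g_ng_m'=(m-n)\,g_{n+m}. \tag{2}$$

### Step 2. Compare four products

Take $(n,m)=(-1,1)$ and $(-2,2)$ in (2). Then take $(n,m)=(\pm1,\mp2)$ and multiply by $g_{\pm1}$. This gives
$$(g_1g_{-1})'=(g_2g_{-2})'=2\xi,\qquad (g_1^2g_{-2})'=(g_{-1}^2g_2)'=3g_1g_{-1}.$$
Integrating, we find $p,r,q,\tilde q\in\mathbb C[[c]]$, all vanishing at $0$, such that
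$$\begin{aligned}
g_1g_{-1}&=\xi^2+p, &\qquad g_1^2g_{-2}&=\xi^3+3p\xi+q,\\
g_2g_{-2}&=\xi^2+r, &\qquad g_{-1}^2g_2&=\xi^3+3p\xi+\tilde q .
\end{aligned}$$
Computing $g_1^2g_{-1}^2g_2g_{-2}$ in two ways gives the key identity:
$$(\xi^2+p)^2(\xi^2+r)=(\xi^3+3p\xi+q)(\xi^3+3p\xi+\tilde q).$$
Its coefficients of $\xi^4$, $\xi^3$ and $\xi^0$ give, in turn,
$$r=4p,\qquad \tilde q=-q,\qquad q^2=-4p^3. \tag{3}$$

Put $s=q/(2p)$, or $s=0$ if $p=0$. Then $p=-s^2$ and $q=-2s^3$. Since $s^2$ lies in the unique factorization domain $\mathbb C[[c]]$, so does $s$, and $s(0)=0$. The products now factor:
$$g_1g_{-1}=(\xi+s)(\xi-s),\qquad g_{\pm1}^2\,g_{\mp2}=(\xi\pm s)^2(\xi\mp2s).$$
Setting $u=g_1/(\xi+s)$ and solving for $g_{-1}$, $g_{-2}$ and $g_2$, we obtain
$$g_n=u^n(\xi+ns)\qquad\text{for } |n|\le2. \tag{4}$$

### Step 3. Normalize $u$

Since $u=1$ at $c=0$, we can write $u=e^{i\varphi}$ with $\varphi\in K$ vanishing at $c=0$. Let $\nu$ be the coefficient of $\xi^{-1}$ in $\varphi$. Integrating the other terms gives
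$$\varphi=\nu/\xi+G',$$
with $G\in K$ vanishing at $c=0$.

We have $\operatorname{ad}G=G'\partial_x$, so $e^{-\operatorname{ad}G}$ multiplies $g_n$ by $e^{-inG'}$. Apply this automorphism, and put $\mu=-is$ and $\lambda=\mu+\nu$. Then (4) becomes
$$\pi(e_n)=e^{in(x+\nu/\xi)}(\xi+in\mu)=\pi_{\lambda,\mu}(e_n)\qquad\text{for }|n|\le2.$$

### Step 4. Extend to all smooth vector fields

*Two deformations $\pi,\rho$ that agree on $e_n$ for $|n|\le2$ are equal.*

These $e_n$ generate the Lie algebra of trigonometric polynomials, so $\pi$ and $\rho$ agree there. If continuity is assumed, this already proves the claim. The following argument does without it.

Suppose that $\pi\ne\rho$. Expand $\pi-\rho$ in monomials in $c$, and let $\delta:V\to\mathcal A$ be a nonzero coefficient of lowest total degree. For every trigonometric polynomial $w$ and every $v\in V$, we have $(\pi-\rho)([w,v])=\{\pi(w),(\pi-\rho)(v)\}$. Hence
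$$\delta(w)=0,\qquad \delta([w,v])=w\,\partial_x\delta(v)-w'\xi\,\partial_\xi\delta(v). \tag{5}$$

Fix $f\in V$ and $x_0\in S^1$. Put $w=1-\cos(x-x_0)$, whose only zero is a double zero at $x_0$. Choose a polynomial $\tau$ in $\sin(x-x_0)$ with the same 3-jet as $f$ at $x_0$. Then $(f-\tau)/w^2$ is smooth and periodic, so it equals $\kappa+y'$ for some $\kappa\in\mathbb C$ and $y\in V$. Since $[w,wy]=w^2y'$, we have
$$f=(\tau+\kappa w^2)+[w,wy].$$
As $w(x_0)=w'(x_0)=0$, equation (5) shows that $\delta(f)$ vanishes at $x_0$. Both $f$ and $x_0$ were arbitrary, so $\delta=0$, a contradiction.

Taking $\rho=\pi_{\lambda,\mu}$ completes the proof that every deformation is equivalent to some $T_a\pi_{\lambda,\mu}$.

### Uniqueness

Suppose that $e^{\operatorname{ad}F}T_a\pi_{\lambda,\mu}=T_{\tilde a}\pi_{\tilde\lambda,\tilde\mu}$. Evaluating at $f=1$ gives
$$\tilde a-a=-F_x-\tfrac12\{F,F_x\}-\cdots .$$
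If $F_x\neq0$, its part of lowest degree in $c$ would be independent of $x$ and have mean zero, which is impossible. Thus $F\in K$ and $\tilde a=a$.

After applying $T_{-a}$ we may assume $a=0$. The equivalence then multiplies $g_n$ by $e^{inF'}$. This leaves $p$ and $q$ unchanged, and hence also $\mu$. It adds $F'$ to $\varphi$, which leaves the residue $\nu=\lambda-\mu$ unchanged. This proves part 1 of the theorem. ∎

## 3. Polynomial dependence on the parameters

**Lemma.** *Every polynomial deformation satisfies $\pi(f)=f\xi+O(1)$.*

*Proof.* Only finitely many monomials $c^\alpha\xi^k$ with $\alpha\ne0$ and $k\ge1$ occur in $\pi$. Suppose there is at least one, and let $\theta\ge0$ be the largest value of $(k-1)/|\alpha|$ among them. Give each monomial $c^\alpha\xi^k$ the weight $k-\theta|\alpha|$.

All terms of $\pi$ have weight at most $1$, and the bracket adds weights and subtracts $1$. So the weight-one part $\sigma$ of $\pi$ is itself a deformation. It is not the standard embedding, and its values are polynomials in $c,\xi$ divisible by $\xi$.

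By part 1, and because our automorphisms preserve products,
$$\sigma(e_n)=Z^n(P+in\mu),$$
where $P=\sigma(1)$, $\mu\in\mathbb C[[c]]$, and $Z\in\mathcal A[[c]]$ equals $e^{ix}$ at $c=0$. Now $\mu^2=\sigma(e_1)\sigma(e_{-1})-P^2$ is a polynomial divisible by $\xi$, so $\mu=0$.

Fix $x$. Then $Z=\sigma(e_1)/P$ is a nonzero rational function of $c,\xi$, and $Z^nP$ is a polynomial for every $n\in\mathbb Z$. By unique factorization, $Z$ is independent of $c$ and $\xi$. Hence $Z=e^{ix}$.

The relation $\{P,\sigma(e_1)\}=i\sigma(e_1)$ now gives $P_\xi=1$. Since $\xi$ divides $P$, we get $P=\xi$. By Step 4, $\sigma$ is the standard embedding, a contradiction. ∎

*Proof of part 2.* Let $\mathcal P\subset\mathcal A[[c]]$ be the algebra of series $\sum_{k\le N}F_k\xi^k$ whose coefficients $F_k$ are polynomial in $c$. If $F\in\mathcal P$ is $O(1)$, then $\operatorname{ad}F$ lowers the degree in $\xi$. Thus $e^{\operatorname{ad}F}$ preserves $\mathcal P$ and leading terms. So does $T_a$ when $a$ is a polynomial.

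By the lemma, in Step 1 we can build $F=\sum_{k\le0}F_k\xi^k$ in descending powers of $\xi$. Indeed, adding $F_k\xi^k$ changes $e^{\operatorname{ad}F}\pi(1)$ by
$$-(\partial_xF_k)\,\xi^k+O(\xi^{k-1}).$$
Choose each $F_k$ with mean zero. By induction, it is polynomial in $c$ and vanishes at $c=0$. The stage $k=0$ shows that $a$ is the mean of $\pi_0(c)(1)$, so $a$ is a polynomial.

The resulting $g_n=\xi+O(1)$ lie in $\mathcal P$. Hence $p$ and $q$ are polynomials. So is $s$, being a rational function whose square is a polynomial. It follows that $u=1+O(\xi^{-1})$ and $\varphi=-i\log u$ lie in $\mathcal P$. Therefore $\nu$ is a polynomial, and $G=O(\xi^{-1})$ lies in $\mathcal P$.

Thus $\lambda$ and $\mu$ are polynomials, and
$$e^{-\operatorname{ad}T_aG}\,e^{\operatorname{ad}F}\,\pi=T_a\pi_{\lambda,\mu}.$$
Each bracket in the Campbell–Hausdorff series of $-T_aG$ and $F$ lowers the degree in $\xi$. The sum of the series is therefore an $O(1)$ element of $\mathcal P$, as required. ∎

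## 4. Two remarks

**Real deformations.** Suppose that $\pi$ sends real vector fields to real series. Then $F$ and $a$ in Step 1 can be taken real, and $\overline{g_{-n}}=g_n$. The formula $g_n=e^{in\varphi}(\xi+in\mu)$ for $|n|\le2$ determines $\mu$ and $\varphi$, so both are real. Hence the theorem also holds over $\mathbb R$, with real parameters and a real equivalence.

**The integrability condition.** For a homomorphism
$$f\mapsto f\xi+b_0f'+b_1f''\xi^{-1}+b_2f'''\xi^{-2}+\cdots$$
with coefficients $b_j$ independent of $x$, the constant terms of $g_1g_{-1}$ and $g_1^2g_{-2}$ are
$$p=b_0^2-2b_1,\qquad q=2i\,(b_0^3-3b_0b_1+3b_2).$$
The equation $q^2=-4p^3$ in (3) then expands to
$$6b_0^3b_2-3b_0^2b_1^2-18b_0b_1b_2+8b_1^3+9b_2^2=0.$$
This is the obstruction of [1, Theorem 5.1]. It is thus a consequence of the identity $(g_1g_{-1})^2(g_2g_{-2})=(g_1^2g_{-2})(g_{-1}^2g_2)$.

## References

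Section and theorem numbers refer to the arXiv versions.

[1] V. Ovsienko and C. Roger, *Deforming the Lie algebra of vector fields on $S^1$ inside the Poisson algebra on $\dot T^*S^1$*, Comm. Math. Phys. 198 (1998), 97–110. arXiv:q-alg/9707007.

[2] V. Ovsienko and C. Roger, *Deforming the Lie algebra of vector fields on $S^1$ inside the Lie algebra of pseudodifferential symbols on $S^1$*, Amer. Math. Soc. Transl. Ser. 2, vol. 194 (1999). arXiv:math/9812074.

[3] B. Agrebaoui, N. Ben Fraj and S. Omri, *Deforming the Lie superalgebra of contact vector fields on $S^{1|1}$*. arXiv:math-ph/0603058.

[4] D. B. Fuks, *Cohomology of Infinite-Dimensional Lie Algebras*, Consultants Bureau, New York, 1986.

[5] I. Kaplansky, *The Virasoro algebra*, Comm. Math. Phys. 86 (1982), 49–54.

[6] K. Iohara and O. Mathieu, *A global version of Grozman's theorem*. arXiv:1204.0695.

[7] P. B. A. Lecomte and V. Ovsienko, *Cohomology of the vector fields Lie algebra and modules of differential operators on a smooth manifold*. arXiv:math/9905058.
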